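\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dpr}{dpr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\Ll}{\mathcal{L}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{que}[defi]{Question}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{fact}[defi]{Fact}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}
\newtheorem{exa}[defi]{Example}

\title{Morley sequences and realizations of NIP types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Estevan and Kaplan that if $p\in S(B)$ does not fork over $A\subseteq B$ and $I\subseteq B$ is an infinite Morley sequence generated by $p$ over $A$, then restricting $p$ to $AI$ preserves NIP and dp-rank. We show that when $p$ is NIP, any small set of realizations of $p\restriction AI$ is carried into the set of realizations of $p$ by an automorphism over $A$. Both preservation results follow at once, as do their analogues for stability and distality.
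\end{abstract}

\maketitle

\section{Introduction}

A tame type can become wild when some of its parameters are forgotten, even if it does not fork over the remaining ones. This note is about how to prevent that.

\begin{que}\label{que:main}
Suppose that $p\in S(B)$ is NIP and does not fork over $A\subseteq B$. Which parameters must be kept, besides $A$, for the restriction of $p$ to remain NIP and to have the same dp-rank?
\end{que}

For stability no parameters are needed besides $A$. This was asked by Hasson and Onshuus \cite{HO} and proved by Adler, Casanovas and Pillay \cite{ACP}. Estevan and Kaplan \cite{EK} showed by examples that $A$ is not enough for NIP or for dp-rank, and proved that a Morley sequence always suffices. Their main theorem \cite[Corollary 3.11 and Theorem 3.12]{EK} is Corollary \ref{cor:main} below.

\begin{theo*}[Estevan--Kaplan]
Assume that $p\in S(B)$ does not fork over $A\subseteq B$, and that $I\subseteq B$ is an infinite Morley sequence generated by $p$ over $A$. Then $\dpr(p\restriction AI)=\dpr(p)$, and if $p$ is NIP then so is $p\restriction AI$.
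\end{theo*}

We deduce it from a stronger statement that has a shorter proof. It is Theorem \ref{the:transfer}.

\begin{theo*}
With $p$, $A$ and $I$ as above, assume that $p$ is NIP. Then every small set of realizations of $p\restriction AI$ is mapped into the set of realizations of $p$ by some automorphism fixing $A$.
\end{theo*}

A witness to IP, or to large dp-rank, involves only a small set of realizations, so the second theorem moves it from $p\restriction AI$ to $p$.

The proof in \cite{EK}, which is the only earlier one we know, starts from such a witness. It chooses a formula of $p$ that excludes the witness and a second formula that controls the first. It then moves the parameter of the first formula repeatedly, by Lascar-strong automorphisms, until that formula alternates along $I$. This requires extracting indiscernible sequences while preserving Lascar-strong types. The induction is then adapted to mutually indiscernible sequences to treat dp-rank, and in both cases a further argument handles order types other than $\omega$.

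We keep the parameter fixed and prolong the sequence instead. Given $\sigma(x,c)\in p$, NIP forces $\sigma(x,c)$ to be implied by the restriction of a non-forking extension of $p$ to $A$ and some finite prolongation of $I$. By indiscernibility, $p\restriction AI$ already implies a conjugate of $\sigma(x,c)$, and compactness finishes the proof. The argument treats all order types together and needs no Lascar-strong types or mutually indiscernible sequences. The witness plays no part in it until the last line.

Prolonging a Morley sequence until a formula can no longer alternate is a classical device. We take it from Hrushovski and Pillay \cite[Lemma 2.5 and Propositions 2.6, 2.11]{HP}; see also the eventual types of \cite[Section 2.2.3]{Sim}. Sliding finitely many parameters back into $I$ is a step that also occurs in \cite[Corollary 3.10]{EK}. Our contribution is to see that these two steps yield Proposition \ref{pro:key}, and that the whole theorem follows from it. The lemmas of Section \ref{sec:prelim} are known. We prove them in full, so that no result of \cite{EK} is assumed.

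Section \ref{sec:results} contains the proof and two applications. The examples in Section \ref{sec:examples} show that neither the automorphism nor NIP can be dropped from Theorem \ref{the:transfer}, and Section \ref{sec:open} comments on a question from \cite{EK}.

We work in a monster model $\Cc$ of an arbitrary complete $\Ll$-theory. Parameter sets and sequences are small. This also covers the case of a global type $p$, by passing to a larger monster model. We write $K+L$ for the concatenation of two sequences. An \emph{increasing tuple} from a sequence is a finite subsequence of it. Besides compactness, we use the extraction of indiscernible sequences \cite[Lemma 5.1.3]{TZ}, the existence of non-forking extensions, and the description of dp-rank in Fact \ref{fac:ict}. References to \cite{EK} follow the numbering of the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{NIP types}

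\begin{defi}
A formula $\varphi(x,y)$ \emph{shatters} $(a_i)_{i\in X}$ if for each $s\subseteq X$ there is $c_s$ such that $\models\varphi(a_i,c_s)$ exactly when $i\in s$. A partial type $\pi(x)$ has \emph{IP} if some $\varphi(x,y)\in\Ll$ shatters an infinite sequence of realizations of $\pi$. Otherwise it is \emph{NIP}.
\end{defi}

Allowing parameters in $\varphi$ makes no difference, as they can be absorbed into $y$. We need the usual link with alternation (compare \cite[Claim 2.1]{KS}).

\begin{lem}\label{lem:alt}
\leavevmode
\begin{enumerate}
\item Let $(b_i)_{i<\omega}$ be indiscernible and $\varphi(x,y)\in\Ll$. If for some $c$ we have $\models\varphi(b_i,c)$ exactly when $i$ is even, then $\varphi$ shatters $(b_i)_{i<\omega}$.
\item Let $\pi(x)$ be an NIP partial type over $B$, let $(w_i)_{i<\omega}$ be $B$-indiscernible and let $\varphi(x,y)\in\Ll(B)$. Then there is no $e\models\pi$ such that $\models\varphi(e,w_i)$ exactly when $i$ is even.
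\end{enumerate}
\end{lem}

\begin{proof}
Given $s\subseteq\omega$, put $j_i=2i$ for $i\in s$ and $j_i=2i+1$ for $i\notin s$.

(1) An automorphism taking $(b_{j_i})_{i<\omega}$ to $(b_i)_{i<\omega}$ takes $c$ to a suitable $c_s$.

(2) Suppose that $e$ exists. An automorphism over $B$ taking $(w_{j_i})_{i<\omega}$ to $(w_i)_{i<\omega}$ takes $e$ to some $e_s\models\pi$ with $\models\varphi(e_s,w_i)$ exactly when $i\in s$. List the finite subsets of $\omega$ as $(F_i)_{i<\omega}$ and put $d_k=e_{\{i\,:\,k\in F_i\}}$. Then $\models\varphi(d_k,w_i)$ exactly when $k\in F_i$. By compactness $\varphi$ shatters $(d_k)_{k<\omega}$, a contradiction.
\end{proof}

\subsection{Dp-rank}

For a partial type $\pi(x)$ over $C$, $\dpr(\pi)\geq\kappa$ means that there are $\kappa$ mutually indiscernible sequences over $C$ and some $d\models\pi$ such that none of the sequences is $Cd$-indiscernible. Two types have the same dp-rank if they satisfy this for the same cardinals $\kappa$. We use only the following standard reformulation.

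\begin{fact}[{\cite[Proposition 4.22]{Sim}}]\label{fac:ict}
We have $\dpr(\pi)\geq\kappa$ if and only if $\pi$ has an \emph{ict-pattern of depth $\kappa$}, that is, there are $\Ll$-formulas $(\varphi_\alpha(x,y_\alpha))_{\alpha<\kappa}$, tuples $(c_{\alpha,i})_{\alpha<\kappa,\,i<\omega}$ and realizations $(d_\eta)_{\eta:\kappa\to\omega}$ of $\pi$ such that
\[
\models\varphi_\alpha(d_\eta,c_{\alpha,i})\iff\eta(\alpha)=i .
\]
\end{fact}

\begin{rk}\label{rem:ip}
If $\pi$ has IP then $\dpr(\pi)\geq\kappa$ for every $\kappa$. Indeed, by compactness some formula shatters a family $(d_\eta)_{\eta:\kappa\to\omega}$ of realizations of $\pi$, and we let $c_{\alpha,i}$ cut out $\{\eta:\eta(\alpha)=i\}$.
\end{rk}

\subsection{Forking and Morley sequences}

A formula $\chi(x,d)$ \emph{divides} over $A$ if there are $A$-conjugates $(d_k)_{k<\omega}$ of $d$ and some $n<\omega$ such that any $n$ of the formulas $\chi(x,d_k)$ are jointly inconsistent. A type that does not fork over $A$ has a global extension that does not fork over $A$, and no formula of this extension divides over $A$ (see \cite[Section 7.1]{TZ}).

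\begin{defi}
Let $r$ be a complete type that does not fork over $A$. A \emph{Morley sequence generated by $r$ over $A$} is an $A$-indiscernible sequence $(a_i)_{i\in X}$ from the domain of $r$, indexed by any linear order, with $a_i\models r\restriction Aa_{<i}$ for all $i\in X$.
\end{defi}

In the next two lemmas, $p(x)\in S(B)$ is NIP, $A\subseteq B$, and $q$ is a global extension of $p$ that does not fork over $A$.

The first lemma is the only place where non-forking is used. For NIP theories it is due to Shelah and Adler (see \cite[Proposition 2.1]{HP}). For NIP types it is \cite[Lemma 2.22(1)]{EK}, and we follow the idea of that proof with one extraction fewer.

\begin{lem}\label{lem:split}
Let $u$ and $v$ be increasing tuples of the same length from an infinite $A$-indiscernible sequence $K$. Then for every $\varphi(x,y)\in\Ll(A)$ we have $\varphi(x,u)\in q$ if and only if $\varphi(x,v)\in q$.
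\end{lem}

\begin{proof}
Extend $K$ to an $A$-indiscernible sequence $K+L$ with $L$ of order type $\omega$. Extracting over $BK$, we may assume that $L$ is $B$-indiscernible. Cut $L$ into consecutive blocks $w_1,w_2,\dots$ of the same length as $u$. It suffices to show that $\varphi(x,u)\in q$ implies $\varphi(x,w_1)\in q$, since the same then holds with $\neg\varphi$ in place of $\varphi$ and with $v$ in place of $u$.

Put $w_0=u$ and $\delta_k(x)=\varphi(x,w_{2k})\wedge\neg\varphi(x,w_{2k+1})$. We must show that $\delta_0\notin q$. By Lemma \ref{lem:alt}(2), the set $p\cup\{\delta_k:k\geq1\}$ is inconsistent. By compactness and the $B$-indiscernibility of $L$, there are $\theta(x)\in p$ and $n<\omega$ such that
\begin{equation}\tag{$*$}
\theta\text{ is inconsistent with the conjunction of any $n$ of }\delta_1,\delta_2,\dots
\end{equation}
As $(w_i)_{i<\omega}$ is $A$-indiscernible, some $\tau\in\Aut(\Cc/A)$ sends each $w_i$ to $w_{i+2}$. Consider the conjugates $\tau^k(\theta\wedge\delta_0)=\tau^k(\theta)\wedge\delta_k$ for $k<\omega$. Given $k_0<\dots<k_n$, applying $\tau^{-k_0}$ to the conjunction of the corresponding conjugates gives a formula that implies
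\[
\theta\wedge\delta_{k_1-k_0}\wedge\dots\wedge\delta_{k_n-k_0},
\]
which is inconsistent by $(*)$. So $\theta\wedge\delta_0$ divides over $A$. Since $\theta\in q$, we get $\delta_0\notin q$.
\end{proof}

The second lemma is a routine consequence (compare \cite[Lemma 2.28]{EK}).

\begin{lem}\label{lem:prolong}
If $K$ is an infinite Morley sequence generated by $q$ over $A$ and $b\models q\restriction AK$, then $K+b$ is also a Morley sequence generated by $q$ over $A$.
\end{lem}

\begin{proof}
Only indiscernibility needs checking. Let $u$ be an increasing tuple from $K$, and let $(v,a)$ be an increasing tuple from $K$ with one more term. For $\varphi\in\Ll(A)$, Lemma \ref{lem:split} gives
\[
\models\varphi(b,u)\iff\varphi(x,u)\in q\iff\varphi(x,v)\in q\iff{}\models\varphi(a,v).
\]
Hence $(u,b)\equiv_A(v,a)$.
\end{proof}

\section{Preservation results}\label{sec:results}

\subsection{Preservation of NIP and dp-rank}

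Throughout this subsection, $p(x)\in S(B)$ does not fork over $A\subseteq B$, and $I\subseteq B$ is an infinite Morley sequence generated by $p$ over $A$.

\begin{prop}\label{pro:key}
Assume that $p$ is NIP. For every $\sigma(x,y)\in\Ll$ and $c\in B$ with $\sigma(x,c)\in p$, there is $\tau\in\Aut(\Cc/A)$ such that $p\restriction AI\vdash\sigma(x,\tau c)$.
\end{prop}

\begin{proof}
Fix a global extension $q$ of $p$ that does not fork over $A$. We try to construct $(b_i)_{i<\omega}$ as follows, writing $K_i=I+(b_j)_{j<i}$.
\begin{itemize}
\item For even $i$, let $b_i$ realize $q\restriction BK_i$.
\item For odd $i$, let $b_i$ realize $(q\restriction AK_i)\cup\{\neg\sigma(x,c)\}$, if this is consistent.
\end{itemize}
By Lemma \ref{lem:prolong} and induction, each $K_i$ that we reach is a Morley sequence generated by $q$ over $A$.

If the construction never stops, then $(b_i)_{i<\omega}$ is indiscernible and $\models\sigma(b_i,c)$ exactly when $i$ is even. By Lemma \ref{lem:alt}(1), $\sigma$ shatters this sequence, and in particular its even terms. These realize $p$, which contradicts NIP.

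So $q\restriction AK_i\vdash\sigma(x,c)$ for some $i$. By compactness there are $\psi\in\Ll(A)$ and an increasing tuple $u$ from $K_i$ such that $\psi(x,u)\in q$ and $\psi(x,u)\vdash\sigma(x,c)$. Choose an increasing tuple $v$ from $I$ of the same length as $u$, and $\tau\in\Aut(\Cc/A)$ with $\tau u=v$. Then $\psi(x,v)\vdash\sigma(x,\tau c)$, and by Lemma \ref{lem:split}, $\psi(x,v)$ belongs to $q\restriction AI=p\restriction AI$.
\end{proof}

\begin{theo}\label{the:transfer}
Assume that $p$ is NIP. For every small family $(d_j)_{j\in J}$ of realizations of $p\restriction AI$ there is $\rho\in\Aut(\Cc/A)$ such that $\rho d_j\models p$ for all $j\in J$.
\end{theo}

\begin{proof}
We need $\tp((d_j)_{j\in J}/A)\cup\bigcup_{j\in J}p(x_j)$ to be consistent. As $p$ is closed under conjunction, by compactness we may replace $p$ here by a single formula $\sigma(x,c)\in p$. With $\tau$ as in Proposition \ref{pro:key}, we have $\models\sigma(d_j,\tau c)$ for all $j$. So $(\tau^{-1}d_j)_{j\in J}$ is a realization.
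\end{proof}

The theorem of Estevan and Kaplan follows.

\begin{cor}\label{cor:main}
If $p$ is NIP then so is $p\restriction AI$. Whether or not $p$ is NIP, $\dpr(p\restriction AI)=\dpr(p)$.
\end{cor}

\begin{proof}
An ict-pattern in $p$ is also one in $p\restriction AI$, so $\dpr(p)\leq\dpr(p\restriction AI)$. If $p$ has IP, equality follows from Remark \ref{rem:ip}.

Suppose that $p$ is NIP. Given an infinite shattered sequence of realizations of $p\restriction AI$, Theorem \ref{the:transfer} maps it to a shattered sequence of realizations of $p$, which is impossible. Given an ict-pattern of depth $\kappa$ in $p\restriction AI$, apply Theorem \ref{the:transfer} to its realizations $(d_\eta)$. The same formulas, with the tuples $\rho c_{\alpha,i}$ and $\rho d_\eta$, form an ict-pattern of depth $\kappa$ in $p$.
\end{proof}

\subsection{Some applications}

Theorem \ref{the:transfer} applies equally to other properties that forbid a configuration of realizations. A type is \emph{stable} if there are no realizations $(d_i)_{i<\omega}$ of it, tuples $(c_j)_{j<\omega}$ and formula $\varphi$ with $\models\varphi(d_i,c_j)$ exactly when $i<j$. Following \cite[Section 4.4]{EK}, a type is \emph{distal} if, whenever $I_1+a+I_2$ is an indiscernible sequence of its realizations, with $I_1$ and $I_2$ infinite and without endpoints, and $I_1+I_2$ is indiscernible over a tuple $d$, the whole sequence is indiscernible over $d$.

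\begin{cor}
In the setting of Theorem \ref{the:transfer}, if $p$ is stable (respectively distal), then so is $p\restriction AI$.
\end{cor}

\begin{proof}
A counterexample for $p\restriction AI$ consists of a small family of realizations and some auxiliary tuples. Its image under $\rho$ is a counterexample for $p$.
\end{proof}

The stable case is already in \cite{ACP}, in a stronger form. Next we strengthen the preservation result for generically stable types \cite[Corollary 3.17]{EK}, using total indiscernibility in the same way as is done there.

\begin{cor}
Let $q$ be a global $A$-invariant type whose Morley sequences over $A$ are totally indiscernible over $A$, and let $B\supseteq A$ be such that $q\restriction B$ is NIP. Then every small set $D$ of realizations of $q\restriction A$ is mapped into the set of realizations of $q\restriction B$ by an automorphism over $A$. In particular, $q\restriction A$ is NIP and has the same dp-rank as $q\restriction B$.
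\end{cor}

\begin{proof}
Let $I=(a_i)_{i<\omega}$ with $a_i\models q\restriction ADa_{<i}$. For $d\in D$, the sequence $d+I$ is a Morley sequence generated by $q$ over $A$. By total indiscernibility, $d\equiv_{Aa_{<n}}a_n$ for every $n$, so $d\models q\restriction AI$. Now apply Theorem \ref{the:transfer} to $q\restriction BI$, which is NIP and does not fork over $A$. The last assertion follows as in Corollary \ref{cor:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exa}
The automorphisms in Proposition \ref{pro:key} and Theorem \ref{the:transfer} are needed. In a dense linear order without endpoints, let $A=\emptyset$, let $I=(a_i)_{i<\omega}$ be increasing, let $c>I$, and let $p$ be the type at $+\infty$ over $Ic$. Then $p\restriction I$ does not imply $x>c$, though it implies the conjugate formula $x>a_0$.
\end{exa}

\begin{exa}
Theorem \ref{the:transfer} fails without NIP, even for invariant types. Consider the finite triangle-free graphs with a unary predicate $Q$ naming a set that contains no edge. This class has free amalgamation, and the theory of its Fra\"iss\'e limit eliminates quantifiers. Let $q$ be the global type of a new vertex outside $Q$ that is adjacent exactly to the vertices in $Q$. It is $\emptyset$-invariant. Let $I$ be an infinite Morley sequence generated by $q$ over $\emptyset$, let $c\in Q$, and put $p=q\restriction Ic$.

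Since $I$ is disjoint from $Q$, the type $p\restriction I$ only says that $x$ is a new vertex outside $Q$ with no neighbour in $I$. It therefore has two adjacent realizations. Two realizations of $p$ are never adjacent, because both are neighbours of $c$.
\end{exa}

\section{Open questions}\label{sec:open}

Estevan and Kaplan ask in \cite[Section 5]{EK} whether all of $I$ is needed.

\begin{que}
In the setting of Theorem \ref{the:transfer}, can $p\restriction AI_0$ have IP for every finite $I_0\subseteq I$?
\end{que}

We do not settle this. By Proposition \ref{pro:key} and compactness, each formula of $p$ has a conjugate that is implied by $p\restriction AI_0$ for some finite $I_0\subseteq I$. So a finite part of $I$ suffices to preserve NIP whenever a single formula of $p$ is NIP as a partial type. Likewise, it suffices to preserve the dp-rank of an NIP type $p$ whenever a single formula of $p$ has the same dp-rank as $p$. In general, the size of $I_0$ given by our proof depends on the formula.

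\end{document}
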